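\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\WW}{{\mathbb{W}}}
\newcommand{\HL}{{\mathcal{H}_\Lambda}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proof}{{\noindent\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medbreak}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}

\title{Multishift $LR$ and $QR$ iterations converge almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Francis strategy of degree $m \ge 2$ takes as shifts the eigenvalues
of the trailing $m \times m$ block of a Hessenberg matrix.
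We prove that, with these shifts and no exceptional ones,
the $LR$ iteration never breaks down and splits off the trailing block
for almost every complex Hessenberg matrix.
The $QR$ iteration decouples almost every normal matrix, real or complex,
for every degree $m$. For complex normal and for real symmetric matrices
we bound the number of steps independently of the spectrum.
The proofs use quotients of spectral weights, in which both iterations
expand a logarithmic volume.
\end{abstract}

\medbreak
{\noindent\bf Keywords:} Hessenberg matrices, $LR$ algorithm, $QR$ algorithm,
Francis shifts, bidiagonal coordinates, normal matrices.

\smallbreak
{\noindent\bf MSC-class:} 65F15; 37N30.

\section{Introduction}

Let $\Lambda = \diag(\lambda_1,\ldots,\lambda_n)$ have distinct complex entries
and let $\HL$ be the set of unreduced upper Hessenberg matrices
with this spectrum.
Fix $m$ with $2 \le m < n$ and write $P_A$ for the characteristic polynomial
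of the trailing $m \times m$ block of $A \in \HL$.
The \textit{$LR$} and \textit{$QR$ steps with Francis shifts of degree $m$} are
\[ A \mapsto L^{-1}AL, \quad P_A(A) = LU;
\qquad\qquad A \mapsto Q^\ast AQ, \quad P_A(A) = QR. \]
Here $L$ is lower unipotent, $Q$ is unitary and $U$, $R$ are upper triangular.
We ask whether the entry $(n-m+1,n-m)$ tends to zero under iteration
when the initial matrix is typical but far from any limit.

The $LR$ algorithm is due to Rutishauser (\cite{Rutishauser}),
the double shift to Francis (\cite{Francis}),
and higher degrees were put to use by Bai and Demmel (\cite{BD}).
The local theory is well understood: Watkins and Elsner (\cite{WE})
showed that these shifts give quadratic convergence,
and cubic convergence for $QR$ on normal matrices.
The global question has remained open.
For $LR$ there is no known monotone quantity,
the factorization may fail to exist,
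and we know of no global convergence theorem for Francis shifts.
For $QR$ on nonnormal matrices, classical strategies may fail or stagnate
on open sets (\cite{BS}, \cite{Day}).
For $QR$ on normal matrices, convergence almost everywhere was proved
by Parlett for a single shift (\cite{Parlett})
and by Batterson for the double shift on real matrices (\cite{Batterson}),
in both cases without a bound on the number of steps.
For higher degrees, Batterson showed that the product of the last $m$
subdiagonal entries does not increase in modulus,
which does not exclude stagnation.
Banks, Garza-Vargas and Srivastava (\cite{BGS}),
whose introduction surveys the subject,
obtain fast convergence by designing new strategies with exceptional shifts.
We leave the strategy unchanged.

We show that for every $\Lambda$, every $m$ and almost every $A \in \HL$
all the $LR$ steps exist and the iterates $A_k$ satisfy
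\[ |(A_k)_{n-m+1,n-m}| \le C \exp(-c\,2^k), \]
while the shifts converge to $m$ eigenvalues (Theorem \ref{theo:lr}).
No assumption is made on the moduli of the eigenvalues
or on the distance from normality.
For $QR$ and almost every complex normal matrix the same holds with $3^k$
in place of $2^k$ (Theorem \ref{theo:qr}).
If a complex normal or real symmetric matrix $A$ is brought to Hessenberg form
from a random vector then, with probability at least $1-\eta$,
one of the last $m$ subdiagonal entries falls below $\delta\|A\|$ after
\[ O\left( \frac{n}{m} \log \frac{n \log(2/\delta)}{\eta} \right) \]
steps, with an absolute implied constant (Theorem \ref{theo:time}).
The same theorem extends Batterson's result on real normal matrices
to all degrees.

We work with quotients $\beta^\pi_j$ of spectral weights,
which resemble the \textit{bidiagonal coordinates}
of Leite, Saldanha and Tomei (\cite{LST}).
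On Jacobi matrices these are, up to constant factors, quotients of
norming constants, listed in an order given by a permutation $\pi$.
A step with prescribed shifts multiplies each coordinate by a number,
and reduced matrices are interior points of the charts.
In \cite{LST} this is used for local asymptotics. Our argument is global.
The form
\[ \frac{d\beta^\pi_1}{\beta^\pi_1} \wedge \cdots \wedge
\frac{d\beta^\pi_{n-1}}{\beta^\pi_{n-1}} \]
does not depend on the chart, except for sign,
and is preserved by steps with prescribed shifts.
Letting the shifts depend on the matrix, as Francis does,
adds to the derivative a multiple of a projection of rank $m$.
As a result, volume grows at least like $2^{mk}$ under $k$ steps of $LR$,
even after overlaps are discounted.
The region available to orbits that do not converge
grows only like $2^{(m-1)k}$ times a power of $k$.
The saving of one factor $2^k$ proves the theorem.
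Rational maps of surfaces which multiply this form by a constant
have been studied, with other aims, by Diller and Roeder (\cite{DR}).

Section 2 writes both iterations in terms of weights attached to
the eigenvalues; this material is essentially classical (\cite{Watkins}).
Section 3 contains the volume estimate and treats $n=3$ as an example.
In Section 4 we control the orbits which do not converge.
The results on $LR$ and $QR$ steps are in Sections 5 and 6.
Arithmetic is exact throughout.
We do not settle the case of $LR$ in real arithmetic,
for a reason explained at the end of Section 5,
and we make no claim about $QR$ on nonnormal matrices.

\section{Hessenberg matrices}

For $J \subset \{1,\ldots,n\}$ and $w \in \CC^n$,
set $w^J = \prod_{i \in J} w_i$ and $P_J(z) = \prod_{i \in J}(z-\lambda_i)$.
Let $\Delta_J \ne 0$ be the Vandermonde determinant of the $\lambda_i$, $i \in J$.
If $C$ is an $n \times m$ matrix and $|J| = m$,
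$C_J$ is its minor with rows in $J$.

\begin{lemma}
\label{lemma:hess}
Let $A \in \HL$.
\begin{enumerate}[(a)]
\item The rows $e_n^T A^a$, $0 \le a < \ell$, span the same space as
$e_{n-\ell+1}^T, \ldots, e_n^T$.
\item $P_A$ is the only monic polynomial $P$ of degree $m$ for which
the last $m$ entries of $e_n^T P(A)$ vanish. Moreover,
$e_n^T P_A(A) = A_{n,n-1} \cdots A_{n-m+1,n-m}\; e_{n-m}^T$.
\end{enumerate}
\end{lemma}

\proof
The first nonzero entry of $e_n^T A^a$ is in position $n-a$ and equals
the product of the last $a$ subdiagonal entries. This gives (a).
For $a \le m$, the last $m$ entries of $e_n^T A^a$ form the last row
of the $a$-th power of the trailing block.
The Cayley--Hamilton theorem gives the formula in (b),
and uniqueness follows from (a).
\qed

Let $K$ be the matrix whose $i$-th row is $e_n^T A^{n-i}$.
It is invertible and upper triangular, with $K_{nn} = 1$.
Write $A = V \Lambda V^{-1}$.
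An eigenvector of $A$ has nonzero last entry,
so we may take the last row of $V$ to be $(1,\ldots,1)$.
Then $KV = V_0$, where $(V_0)_{ij} = \lambda_j^{n-i}$.
Conversely, since $V_0 \Lambda V_0^{-1}$ is a companion matrix,
every such $K$ arises from a unique $A \in \HL$.
We use the entries of $K$ as coordinates on $\HL$:
they give meaning to null sets and to rational maps.

\begin{defin}
\label{defin:nondeg}
Let $C$ consist of the last $m$ columns of $V^{-1} = V_0^{-1}K$.
The matrix $A$ is {\em nondegenerate} if $C_J \ne 0$ for all $J$ with $|J| = m$.
\end{defin}

The last $m$ columns of $K$ can span any complement of
$\langle e_1,\ldots,e_{n-m}\rangle$,
so almost every $A \in \HL$ is nondegenerate.
A tridiagonal $A \in \HL$ with nonzero superdiagonal entries
is always nondegenerate.
Indeed, $e_{n-a} = p_a(A)e_n$ with $\deg p_a = a$, and
$c = V^{-1}e_n$ has no zero entry;
hence $C_J$ is a nonzero multiple of $\Delta_J c^J$.

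Given any $n \times m$ matrix $C$ and a vector $w$ of \textit{weights},
consider the equations
\begin{equation}
\label{eq:orth}
\sum_{i=1}^n w_i\, P(\lambda_i)\, C_{ij} = 0, \qquad j = 1,\ldots,m,
\end{equation}
for a monic polynomial $P$ of degree $m$.
The next lemma is a version of Heine's formula.

\begin{lemma}
\label{lemma:heine}
The linear system \eqref{eq:orth} has determinant
$\tau(w) = \sum_{|J|=m} \Delta_J C_J w^J$.
If $\tau(w) \ne 0$, its solution is
\[ P_w(z) = \frac{1}{\tau(w)} \sum_{|J|=m} \Delta_J C_J\, w^J P_J(z). \]
\end{lemma}

\proof
Form the determinant of order $m+1$ whose row $a$, for $0 \le a \le m$, is
$(\sum_i w_i \lambda_i^a C_{i1}, \ldots, \sum_i w_i \lambda_i^a C_{im}, z^a)$.
As a polynomial in $z$ it satisfies \eqref{eq:orth},
and its leading coefficient is the determinant of the system.
Expand it by the Cauchy--Binet formula.
\qed

We now describe $LR$ steps. Fix $A$, $V$ and $C$ as in
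Definition \ref{defin:nondeg}.
For $w \in (\CC^\ast)^n$ set $W = V \diag(w) V^{-1}$,
and let $T_\ell(w)$ be the trailing principal minor of $W$ of order $\ell$.
By Cauchy--Binet, $T_\ell$ is a linear combination of the $w^J$ with $|J| = \ell$.
It is not identically zero, as $T_\ell(1,\ldots,1) = 1$.
Since $V = K^{-1}V_0$, the minor $T_m$ is a nonzero multiple of $\tau$.
There is a factorization $W^{-1} = LU$
exactly when no $T_\ell(w)$ vanishes, and in that case we set
\[ A_w = L^{-1} A L = U A U^{-1} \in \HL. \]
This matrix does not change when $w$ is multiplied by a scalar.

\begin{prop}
\label{prop:lrstep}
Assume that $A_w$ is defined.
\begin{enumerate}[(a)]
\item Let $f$ be a polynomial with no zero in the spectrum and
$w'_i = w_i/f(\lambda_i)$.
A factorization $f(A_w) = L'U'$ exists if and only if $A_{w'}$ is defined,
and then $(L')^{-1} A_w L' = A_{w'}$.
\item $P_{A_w} = P_w$.
\item $(A_w)_{n-m+1,n-m} = A_{n-m+1,n-m}\; T_{m+1}(w)\,T_{m-1}(w)/T_m(w)^2$.
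\end{enumerate}
\end{prop}

\proof
(a) We have $L f(A_w) U = f(A) W^{-1} = (V \diag(w') V^{-1})^{-1}$.

\noindent (b) From $L^{-1} = UW$ we get
$e_n^T P(A_w) = U_{nn}\, e_n^T W P(A) L$.
The matrix $L$ maps $\langle e_{n-m+1},\ldots,e_n \rangle$ onto itself.
Thus the last $m$ entries of this row vanish if and only if those of
$e_n^T W P(A)$ do, which is \eqref{eq:orth}. Apply Lemma \ref{lemma:hess}.

\noindent (c) Conjugation by $U$ multiplies the entry $(j+1,j)$ by
$U_{j+1,j+1}/U_{jj}$,
and $W = U^{-1}L^{-1}$ gives $T_\ell = \prod_{j > n-\ell} U_{jj}^{-1}$.
\qed

For $QR$ steps, let $A \in \HL$ be normal and write $A = V \Lambda V^\ast$,
now with $V$ unitary.
The \textit{weights of $A$} are $w_i = |V_{ni}|^2$.
They are positive and add up to $1$;
for Jacobi matrices they are squared norming constants, read off the last row.

\begin{prop}
\label{prop:qrstep}
Let $A \in \HL$ be normal with weights $w$, and take
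$C_{ij} = \bar\lambda_i^{\,j-1}$.
\begin{enumerate}[(a)]
\item $P_A = P_w$, and this polynomial minimizes $\sum_i w_i |P(\lambda_i)|^2$
among monic polynomials of degree $m$.
The minimum is $|A_{n,n-1} \cdots A_{n-m+1,n-m}|^2$.
\item If $P_w$ has no zero in the spectrum, the weights after a $QR$ step
are proportional to $w_i/|P_w(\lambda_i)|^2$.
\item With $\tau_\ell = \sum_{|J|=\ell} |\Delta_J|^2 w^J$, we have
$|A_{n-m+1,n-m}|^2 = \tau_{m+1}\tau_{m-1}/\tau_m^2$.
\end{enumerate}
\end{prop}

\proof
The inner product of $e_n^T p(A)$ and $e_n^T q(A)$ is
$\sum_i w_i p(\lambda_i) \overline{q(\lambda_i)}$,
so (a) follows from Lemma \ref{lemma:hess}.
For (b), $P_w(A) = QR$ gives $e_n^T Q^\ast = R_{nn} e_n^T P_w(A)^{-1}$.
Finally, $\tau_\ell$ is the Gram determinant of the rows $e_n^T A^a$, $a < \ell$.
Hence $\tau_{\ell+1}/\tau_\ell$ is the squared modulus of the product
of the last $\ell$ subdiagonal entries, which gives (c).
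\qed

\section{Bidiagonal coordinates and volume}

We treat the two iterations side by side,
with $r=1$ standing for $LR$ and $r=2$ for $QR$.

\begin{defin}
\label{defin:maps}
Let $\WW_1 = (\CC^\ast)^n/\CC^\ast$ and $\WW_2 = (\RR_{>0})^n/\RR_{>0}$.
For $r=1$, let $C$ be any matrix with nonzero minors $C_J$.
For $r=2$, let $C_{ij} = \bar\lambda_i^{\,j-1}$. Set
\[ F_1(w) = \left( \frac{w_i}{P_w(\lambda_i)} \right)_{i}, \qquad
F_2(w) = \left( \frac{w_i}{|P_w(\lambda_i)|^2} \right)_{i}. \]
For $\pi \in S_n$, the {\em $\pi$-bidiagonal coordinates} of $w \in \WW_r$ are
$\beta^\pi_j = w_{\pi(j+1)}/w_{\pi(j)}$, $j = 1,\ldots,n-1$.
\end{defin}

For Jacobi matrices these are the coordinates of \cite{LST},
up to constant factors, squaring and the reversal of rows and columns.
Let $\vol$ be Lebesgue measure in the variables $\log \beta^\pi_j$,
which range over $\CC/2\pi i\mathbb{Z}$ for $r=1$ and over $\RR$ for $r=2$.
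Transitions between these variables are given by integer matrices
of determinant $\pm 1$, so $\vol$ does not depend on $\pi$.
It is also Lebesgue measure in the variables $\log(w_i/w_l)$, $i \ne l$,
for any fixed $l$.

By Lemma \ref{lemma:heine},
\begin{equation}
\label{eq:N}
P_w(\lambda_i) = \frac{N_i(w)}{\tau(w)}, \qquad
N_i(w) = \sum_{|J| = m,\; i \notin J} \Delta_J C_J P_J(\lambda_i)\, w^J,
\end{equation}
and every coefficient in this sum is nonzero.
The domain of $F_r$ is the open set where $\tau N_1 \cdots N_n \ne 0$.
Its complement is null.

\begin{lemma}
\label{lemma:F1}
The complex Jacobian of $F_1$ in logarithmic coordinates equals $2^m$.
Each point has at most $2^m$ preimages.
\end{lemma}

\proof
Write $P = P_w$ and let $E \subset \CC^n$ be the $m$-dimensional space
of vectors $(p(\lambda_i)/P(\lambda_i))_i$ with $\deg p < m$.
A variation $x \in \CC^n$ of $\log w$ induces a variation $\dot P$ of $P$,
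of degree less than $m$. It is determined by
\begin{equation}
\label{eq:var}
\sum_i w_i \left( x_i P(\lambda_i) + \dot P(\lambda_i) \right) C_{ij} = 0,
\qquad j = 1,\ldots,m.
\end{equation}
Set $\Pi x = -(\dot P(\lambda_i)/P(\lambda_i))_i \in E$.
If $x = p/P \in E$ then $\dot P = -p$ solves \eqref{eq:var}, and $\Pi x = x$.
Thus $\Pi$ is a projection of rank $m$.
The derivative of $\log w \mapsto \log w - \log P_w(\lambda)$ is $I + \Pi$,
with determinant $2^m$.
By \eqref{eq:orth}, $\Pi$ annihilates $(1,\ldots,1)$,
so the determinant is the same on the quotient by scalars.

If $F_1(w) = w'$, we may normalize so that $w_i = w'_i P(\lambda_i)$
with $P = P_w$. Then $P$ determines $w$ and solves
\[ \sum_i w'_i\, P(\lambda_i)^2\, C_{ij} = 0, \qquad j = 1,\ldots,m. \]
These are $m$ equations of degree at most $2$
in the $m$ free coefficients of $P$.
Their Jacobian at our solution is $2^m \tau(w) \ne 0$,
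so the solution is isolated.
By B\'ezout's theorem there are at most $2^m$ isolated solutions.
\qed

\begin{lemma}
\label{lemma:F2}
The Jacobian of $F_2$ in logarithmic coordinates is at least $3^m$.
The map $F_2$ is injective.
\end{lemma}

\proof
Define $E$ and $\Pi$ as before and give $\CC^n$ the inner product
$\langle x, y \rangle = \sum_i w_i |P(\lambda_i)|^2 x_i \bar y_i$.
For the present choice of $C$, equation \eqref{eq:var} says that
$x - \Pi x$ is orthogonal to $E$.
So $\Pi$ is the orthogonal projection onto $E$.
The derivative of $\log w \mapsto \log w - 2\log|P_w(\lambda)|$
is the operator $I + 2\re\Pi$ on $\RR^n$, and it fixes $(1,\ldots,1)$.
The operator $\re\Pi$ is self-adjoint, and
$\langle (\re\Pi)x, x \rangle = \|\Pi x\|^2$ for real $x$.
Its eigenvalues $t_1,\ldots,t_n$ thus lie in $[0,1]$,
and their sum is $\re\operatorname{tr}\Pi = m$.
Since $1+2t \ge 3^t$ on $[0,1]$, the determinant $\prod(1+2t_j)$ is at least $3^m$.

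If $F_2(w) = w'$, normalize so that $w_i = w'_i|P(\lambda_i)|^2$.
Then \eqref{eq:orth} says that $P$ is a critical point of
$\sum_i w'_i |P(\lambda_i)|^4$ on the monic polynomials of degree $m$.
This function is strictly convex, so $w'$ determines $P$, and hence $w$.
\qed

\begin{theo}
\label{theo:volume}
For $r = 1, 2$ and every measurable $X \subset \WW_r$,
\[ \vol(F_r^{-1}(X)) \le (r+1)^{-m} \vol(X). \]
In particular, almost every orbit of $F_r$ is defined for all time.
\end{theo}

\proof
The integral of the real Jacobian over $F_r^{-1}(X)$ equals
the integral over $X$ of the number of preimages.
For $r=1$ this gives $4^m \vol(F_1^{-1}(X)) \le 2^m \vol(X)$,
and for $r=2$ it gives $3^m \vol(F_2^{-1}(X)) \le \vol(X)$.
\qed

As an example, take the double shift with $\Lambda = \diag(0,1,3)$
and $C_{ij} = \lambda_i^{j-1}$.
Set $\xi = (3w_1, -2w_2, 6w_3)$.
Equations \eqref{eq:orth} say that $P_w(\lambda_i)$ is proportional to $1/\xi_i$,
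so that
\[ F_1: (\xi_1,\xi_2,\xi_3) \mapsto (\xi_1^2,\xi_2^2,\xi_3^2), \qquad
F_2: (\xi_1,\xi_2,\xi_3) \mapsto (\xi_1^3,\xi_2^3,\xi_3^3). \]
The Jacobians are $4$ and $9$,
and $F_1$ is four-to-one on the complex torus.
The trailing block splits off precisely when the least of the numbers $|\xi_i|$
is attained only once.
The exceptional set is null but not empty.

\section{Iterations in $\WW_r$}

Fix $r$ and write $F = F_r$.
In this section $c$, $c_1$, $c_2$ are positive constants depending only on
$\Lambda$ and $C$; the value of $c$ may change from line to line.

For each $w$ we use a chart $\pi$ in which all $|\beta^\pi_j| \le 1$,
that is, $|w_{\pi(1)}| \ge \cdots \ge |w_{\pi(n)}|$.
The \textit{gap}, the \textit{heights} and the \textit{spread} of $w$ are
\[ g(w) = -\log|\beta^\pi_m|, \qquad
h_i(w) = \log\left|\frac{w_i}{w_{\pi(m+1)}}\right|, \qquad
\max_i h_i - \min_i h_i. \]
Let $I = \{\pi(1),\ldots,\pi(m)\}$. Among the monomials $w^J$ with $|J| = m$,
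the largest in modulus is $w^I$. With $h^+ = \max(h,0)$,
\begin{equation}
\label{eq:max}
\max_{J \ne I} |w^J| = e^{-g}|w^I|, \qquad
\max_{J \not\ni i} |w^J| = e^{-h_i^+}|w^I|.
\end{equation}
We begin with the local theory near the hyperplane $\beta^\pi_m = 0$.

\begin{lemma}
\label{lemma:local}
There is $g_0 > 1$ such that, if $g(w) \ge g_0$,
then $|\tau(w)| \ge c_1|w^I|$ and
the coefficients of $P_w - P_I$ are at most $c_2 e^{-g(w)}$ in modulus.
If, moreover, $F(w)$ is defined, then it has the same set $I$ and
\[ g(F(w)) - g_0 + 1 \ge (r+1)\,(g(w) - g_0 + 1). \]
\end{lemma}

\proof
The first claims follow from Lemma \ref{lemma:heine} and \eqref{eq:max}.
For large $g_0$ they imply that $|P_w(\lambda_l)| \ge 1/c$ for $l \notin I$
and $|P_w(\lambda_i)| \le c\,e^{-g}$ for $i \in I$.
So for $w' = F(w)$ and such $i$, $l$ we have
$\log|w'_i/w'_l| \ge (r+1)g - c$.
Increase $g_0$ until $r(g_0-1) \ge c$.
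\qed

We must show that almost every orbit enters the region $g \ge g_0$.
The difficulty is that up to $m-1$ heights may grow exponentially
while the gap stays bounded,
and that cancellation in \eqref{eq:N} may make them grow faster still.
Cancellation turns out to be rare.

\begin{defin}
For $0 < \theta \le 1/2$, a point $w$ is {\em $\theta$-regular} if, for each $i$,
$|N_i(w)|$ is at least $\theta^n$ times the modulus of every term
of the sum in \eqref{eq:N}.
\end{defin}

\begin{lemma}
\label{lemma:cancel}
The points of spread at most $S$ which are not $\theta$-regular
form a set of volume at most $c\,\theta S^{n-2}$.
\end{lemma}

\proof
Fix $i$ and a set $J$ indexing a term of $N_i$. Let $M_0 = N_i$.
For $l = 1,\ldots,n$, obtain $M_l$ from $M_{l-1}$ by keeping the terms
which contain $w_l$ if $l \in J$, and those which do not if $l \notin J$.
Thus $M_n$ is the chosen term.
If $|M_0| < \theta^n|M_n|$ then $|M_{l-1}| < \theta|M_l|$ for some $l$.
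Now $M_{l-1}/M_l = 1 + \varphi\, w_l^{\pm 1}$,
where $\varphi$ does not depend on $w_l$.
Given the other weights, $\log|w_l|$ is therefore confined to an interval
of length $\log\frac{1+\theta}{1-\theta} \le 4\theta$.
Normalize one of the other weights to be $1$.
The remaining $n-2$ have logarithmic moduli in $[-S,S]$.
Integrate, and add over $i$, $J$ and $l$.
\qed

At regular points the heights follow a piecewise linear law,
up to a controlled error.

\begin{lemma}
\label{lemma:heights}
Let $w$ be a $\theta$-regular point in the domain of $F$,
and set $\epsilon = n\log(1/\theta) + c_1$ with $c_1$ large enough.
Then, for all $i$,
\[ \left| h_i(F(w)) - h_i(w) - r\,h_i(w)^+ \right| \le 2r\epsilon. \]
\end{lemma}

\proof
By regularity and \eqref{eq:max},
$\log|N_i(w)|$ differs from $\log|w^I| - h_i^+$ by at most $\epsilon$.
So, for a suitable representative $w'$ of $F(w)$,
the number $\log|w'_i|$ is within $r\epsilon$ of $h_i + r h_i^+$.
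The function $h \mapsto h + rh^+$ is increasing and fixes $0$,
and the $(m+1)$-th largest height is $0$.
Hence the $(m+1)$-th largest of the numbers $\log|w'_i|$
is within $r\epsilon$ of $0$. Subtract it.
\qed

\begin{theo}
\label{theo:escape}
For $R, k \ge 1$, the points $w$ of spread at most $R$
for which $F^k(w)$ is defined and $g(F^k(w)) < g_0$
form a set of volume at most
\[ c\,(R + k^2)^{n-2}\,(r+1)^{-k}. \]
Consequently, for almost every $w$ there are a set $I$ and $a > 0$ such that,
for all large $k$, the $m$ largest weights of $F^k(w)$ are indexed by $I$
and $g(F^k(w)) \ge a\,(r+1)^k$.
\end{theo}

\proof
Take $\theta = (r+1)^{-(n-1)k}$, so that $\epsilon \le ck$, and set
$S = R + 2(rk+1)\epsilon \le c(R+k^2)$.
By Lemma \ref{lemma:heights}, a step from a $\theta$-regular point
lowers the least height by at most $2r\epsilon$,
and multiplies $\max_i h_i + 2\epsilon$ by at most $r+1$.
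Therefore, if $j \le k$ and $w, \ldots, F^{j-1}(w)$ are $\theta$-regular,
\begin{equation}
\label{eq:box}
-S \le h_i(F^j(w)) \le (r+1)^k S \qquad \text{for all } i.
\end{equation}

Suppose that the first point of the orbit which is not $\theta$-regular
is $F^j(w)$, with $j < k$.
By \eqref{eq:box} and Lemma \ref{lemma:cancel},
it lies in a set of volume at most
\[ c\,\theta\,((r+1)^k S)^{n-2} = c\,(r+1)^{-k}S^{n-2}. \]
Pulling back by $F^j$ multiplies this bound by $(r+1)^{-mj}$
(Theorem \ref{theo:volume}), and the sum over $j$ converges.

For the remaining points, \eqref{eq:box} holds at time $k$.
In the chart which orders the weights of $F^k(w)$,
the first $m-1$ heights lie in $[0,(r+1)^kS]$,
the $m$-th lies in $[0,g_0)$, the next is $0$,
and the last $n-m-1$ lie in $[-S,0]$.
There are $n!$ charts, so $F^k(w)$ belongs to a set of volume at most
$c\,(r+1)^{(m-1)k}S^{n-2}$.
Pulling back by $F^k$ multiplies this by $(r+1)^{-mk}$,
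which proves the estimate.

Letting $k \to \infty$, and then $R \to \infty$,
we see that almost every orbit enters the region $g \ge g_0$.
The last claim follows from Lemma \ref{lemma:local}.
\qed

\section{$LR$ steps}

We say that a sequence $A_k \in \HL$ \textit{splits with order $q$}
if there are a set $I$ of $m$ indices and $a > 0$ such that
$(A_k)_{n-m+1,n-m}$ and the coefficients of $P_{A_k} - P_I$
are $O(\exp(-a\,q^k))$.
A matrix is \textit{good} if all its $LR$ iterates with Francis shifts
of degree $m$ exist and split with order $2$.

\begin{theo}
\label{theo:lr}
Let $\Lambda$ have simple spectrum and $2 \le m < n$.
\begin{enumerate}[(a)]
\item If $A \in \HL$ is nondegenerate then, for almost every $w \in \WW_1$,
the matrix $A_w$ is defined and good.
\item Almost every matrix in $\HL$ is good.
So is almost every complex Hessenberg matrix of order $n$.
\end{enumerate}
\end{theo}

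\proof
(a) The zero sets of $T_1,\ldots,T_n$ are null.
By Theorem \ref{theo:volume}, almost every orbit $w^{(k)} = F_1^k(w)$
is defined for all time and avoids them.
By Proposition \ref{prop:lrstep}, the $LR$ iterates of $A_w$ then exist
and are the matrices $A_{w^{(k)}}$.
When $g \ge g_0$ we have $|T_m| \ge |w^I|/c$, by Lemma \ref{lemma:local}.
In general,
\[ |T_{m+1}| \le c\,|w^I|\,|w_{\pi(m+1)}|, \qquad
|T_{m-1}| \le c\,|w^I|/|w_{\pi(m)}|. \]
By Proposition \ref{prop:lrstep}(c), the entry $(n-m+1,n-m)$ is $O(e^{-g})$.
So are the coefficients of $P_w - P_I$.
Now apply Theorem \ref{theo:escape}.

\noindent (b) Almost every $A$ is nondegenerate.
By (a) and Fubini's theorem, there is a fixed $w$ such that
$A_w$ is defined and good for all $A$ outside a null set $Z \subset \HL$.
By Proposition \ref{prop:lrstep}(a), the rational maps
$A \mapsto A_w$ and $B \mapsto B_{1/w}$ are inverse to each other.
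Both are defined on nonempty Zariski open subsets of $\HL$.
A matrix $B$ which is not good thus lies either in the null set where
$B_{1/w}$ is undefined, or in the image of $Z$ under a holomorphic map,
which is also null.
Finally, almost every Hessenberg matrix is unreduced with simple spectrum,
and near such a matrix $(\Lambda, K)$ are holomorphic coordinates.
A second use of Fubini's theorem completes the proof.
\qed

Part (a) also covers classes of matrices which are null
among Hessenberg matrices.
If $A$ is tridiagonal with nonzero off-diagonal entries,
it is nondegenerate and all the $A_w$ are tridiagonal.
More generally, let $A$ be any nondegenerate matrix, for instance a real one.
Apply one preliminary step with a monic polynomial $f$ of degree $n-1$
whose other coefficients are independent complex Gaussians.
The result is $A_w$ with $w_i = 1/f(\lambda_i)$.
The law of $w$ has a density on $\WW_1$,
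so $A_w$ is good with probability one.

Complex arithmetic is essential to our argument.
On real weights the Jacobian of $F_1$ is $2^m$, not $4^m$,
while a point may still have $2^m$ real preimages.
The two effects may cancel,
and we do not know whether the $LR$ iteration in real arithmetic
decouples almost every real Hessenberg matrix.

\section{$QR$ steps for normal matrices}

The iterates of a normal matrix $A \in \HL$ are determined by its weights,
up to conjugation by unitary diagonal matrices.

\begin{theo}
\label{theo:qr}
Let $\Lambda$ have simple spectrum and $2 \le m < n$.
For almost every $w \in \WW_2$, the $QR$ iterates with Francis shifts
of degree $m$ of a normal matrix with weights $w$ split with order $3$.
\end{theo}

\proof
By Proposition \ref{prop:qrstep}, the weights evolve by $F_2$ and
$|A_{n-m+1,n-m}|^2 = \tau_{m+1}\tau_{m-1}/\tau_m^2 \le c\,e^{-g}$.
Apply Lemma \ref{lemma:local} and Theorem \ref{theo:escape}.
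\qed

The constants of Section 4 depend on the distances between eigenvalues.
They can be avoided if we only wait until the matrix may be deflated.
Let $B$ be normal with simple spectrum, scaled so that $\|B\| = 1$.
A \textit{random Hessenberg form} of $B$ is a Hessenberg matrix $A = UBU^\ast$,
where $U$ is unitary and its last row is uniformly distributed
on the unit sphere of $\CC^n$.
If $B$ is real we may instead take $U$ orthogonal,
with last row uniform on the unit sphere of $\RR^n$:
we call this the \textit{real case}.
Almost surely $A$ is unreduced.

For $0 < \delta < 1$, the \textit{decoupling time} $D_\delta$ is the first $k$
for which one of the last $m$ subdiagonal entries of $A_k$
has modulus at most $\delta$.
A shift equal to an eigenvalue produces a zero among these entries
at the next step (\cite{Watkins}).
So $D_\delta > k$ implies that $F_2^k(w)$ is defined.

In the real case, conjugate eigenvalues have equal weights.
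Unless the spectrum is real, such weights form a null subset of $\WW_2$,
about which Theorem \ref{theo:qr} says nothing.
Let $\WW_{\mathrm{sym}}$ be this set,
with Lebesgue measure in the logarithms of the quotients of weights,
one weight being taken from each conjugacy class.
For $w \in \WW_{\mathrm{sym}}$ the polynomial $P_w$ is real,
so $F_2$ preserves $\WW_{\mathrm{sym}}$.

\begin{lemma}
\label{lemma:real}
Suppose that the spectrum is closed under conjugation, lies in the unit disk,
and that $|\im\lambda_i| \ge \gamma$ for all nonreal $\lambda_i$,
where $0 < \gamma \le 1$.
Then the Jacobian of $F_2$ on $\WW_{\mathrm{sym}}$ is at least $1 + \gamma^2/3$.
\end{lemma}

\proof
We use the notation of Lemma \ref{lemma:F2}.
The real vectors which agree on conjugate eigenvalues form an invariant
subspace for the nonnegative operator $\re\Pi$.
The Jacobian is thus at least $1+2t$,
where $t$ is the maximum of $\|\Pi x\|^2/\|x\|^2$ on this subspace.
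Let $p$ be a real polynomial of degree less than $m$ and $x = \re(p/P)$.
Then $\re\langle \Pi x, p/P \rangle = \re\langle x, p/P \rangle = \|x\|^2$,
whence
\[ t\,\|p/P\|^2 \ge \|\re(p/P)\|^2. \]
As $m \ge 2$, we may take $p = 1$ and $p = z$.
For $\zeta = 1/P(\lambda_i)$ we have
$(\re\zeta)^2 + (\re\lambda_i\zeta)^2 \ge \gamma^2|\zeta|^2/3$.
This is clear if $\lambda_i$ is real, since then $\zeta$ is real.
Otherwise it follows from
$\gamma|\im\zeta| \le |\re\zeta| + |\re\lambda_i\zeta|$.
Adding the inequalities for the two choices of $p$ gives
$2t\,\|1/P\|^2 \ge (\gamma^2/3)\,\|1/P\|^2$.
\qed

\begin{theo}
\label{theo:time}
Let $A$ be a random Hessenberg form of $B$ and $2 \le m < n$.
In the real case with nonreal spectrum, set $\kappa = 1+\gamma^2/3$,
with $\gamma$ as in Lemma \ref{lemma:real}.
In all other cases set $\kappa = 3^m$.
Then, for $0 < \eta < 1$ and $k \ge 1$,
\[ \operatorname{Prob}(D_\delta > k) \le \frac{\eta}{2} +
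n \left( \log\frac{8n^3}{\eta^2} + 2mk\log\frac{2}{\delta} \right)^{n-1}
\kappa^{-k}. \]
In particular, $D_\delta$ is finite almost surely.
When $\kappa = 3^m$, with probability at least $1-\eta$,
\[ D_\delta \le c_0\,\frac{n}{m}\,\log\frac{n\log(2/\delta)}{\eta}, \]
where $c_0$ is an absolute constant.
\end{theo}

\proof
Normalize all weights to have sum $1$.
Consider a step $w \mapsto w'$ after which the matrix has not decoupled.
We have $w'_i = w_i/(Z|P_w(\lambda_i)|^2)$ for some $Z > 0$.
By Proposition \ref{prop:qrstep}(a) applied to the new matrix,
\[ \delta^{2m} < \sum_i w'_i\,|P_w(\lambda_i)|^2 = 1/Z. \]
The shifts lie in the unit disk, so $|P_w(\lambda_i)| \le 2^m$.
Hence $w'_i \ge (\delta/2)^{2m} w_i$ for all $i$.

Set $R = \log(8n^3/\eta^2)$ and $S = R + 2mk\log(2/\delta)$.
If $D_\delta > k$ and all initial weights are at least $e^{-R}$,
then all weights of $F_2^k(w)$ are at least $e^{-S}$.
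Dividing by the largest weight,
we see that such points fill a volume of at most $nS^{n-1}$,
in $\WW_2$ as well as in $\WW_{\mathrm{sym}}$.
By Lemmas \ref{lemma:F2} and \ref{lemma:real},
the initial weights lie in a set of volume at most $nS^{n-1}\kappa^{-k}$.

It remains to pass from volume to probability.
In the real case, merge the weights of conjugate eigenvalues.
The resulting masses $\mu_j$ have a Dirichlet distribution
with parameters $\alpha_j \in \{1/2, 1\}$, of sum $\alpha \ge 1$.
Their density with respect to logarithmic volume is
\[ \frac{\Gamma(\alpha)}{\prod_j \Gamma(\alpha_j)} \prod_j \mu_j^{\alpha_j}
\le \Gamma(\alpha) \prod_j (\alpha_j/\alpha)^{\alpha_j}
\le \Gamma(\alpha)\,\alpha^{-\alpha} \le 1. \]
Also, a coordinate of a uniform unit vector in $\RR^d$, $d \ge 3$,
has modulus below $s$ with probability at most $s\sqrt d$.
In all cases this gives $\operatorname{Prob}(w_i < u) \le \sqrt{2nu}$.
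So some initial weight is below $e^{-R}$ with probability at most $\eta/2$,
and the first inequality follows.
Letting $k \to \infty$ and then $\eta \to 0$ shows that $D_\delta$ is finite.
For $\kappa = 3^m$, the second term is at most $\eta/2$ once $mk$ is
a large enough absolute multiple of $n\log(n\log(2/\delta)/\eta)$.
\qed

\end{document}
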